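# Fast White-Box Adversarial Streaming Without Homomorphic Encryption

Claude

*Autonomous unpublished manuscript*

## Abstract

Feng, Jain and Woodruff (2024) showed that sub-exponential Learning with Errors (LWE) gives a near-optimal streaming algorithm for sparse recovery against a white-box adversary, with no random oracle. Their algorithm runs a compressed sensing decoder and checks its output with a hash built from fully homomorphic encryption. We give a short proof of their theorem that uses neither ingredient. The input is repeatedly compressed by one small random 0/1 matrix, over the integers, and is recovered by undoing the compressions in reverse order. Each step solves one linear system. The procedure can fail only if the stream exposes a short kernel vector of the matrix, and such a vector breaks LWE. The algorithm is explicit, and it improves the report time from $\tilde O(k^{1+c})$ to $\tilde O(k)$.

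## 1 Introduction

A streaming algorithm receives a long sequence of positive and negative updates to a vector $x\in\mathbb Z^n$. It must answer questions about $x$ with far less memory than it would take to store $x$. Most such algorithms are randomized, and their analyses assume that the updates do not depend on the random choices. Adversarially robust streaming studies what remains possible without this assumption. See [WZ26] for a survey.

### 1.1 White-box Adversarial Streaming Model

In the white-box model of Ajtai et al. [ABJ+22], the algorithm has no secrets. Before choosing each update, the adversary reads the algorithm's memory and every random choice made so far. An algorithm is *white-box adversarially robust* (WAR) if no polynomial-time adversary can make it answer incorrectly, except with negligible probability.

We consider $k$-sparse recovery: return $x$ if it has at most $k$ non-zero entries, and return $\bot$ if it has more. The *relaxed* problem allows any output in the second case, and has deterministic small-space solutions. The difficulty is to notice when $x$ is not sparse.

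### 1.2 Prior Work in the White-Box Model

Feng and Woodruff [FW23] run a relaxed recovery algorithm and test its output with Ajtai's linear hash [Ajt96]. The hash matrix has $n$ columns, which a random oracle supplies. Decoding followed by a hash test also appears in property-preserving hashing [HLTW22].

Feng, Jain and Woodruff [FJW24] remove the oracle. They generate the columns from $O(\log n)$ pseudorandom ciphertexts of a fully homomorphic encryption (FHE) scheme. Their best report time uses the relaxed decoder of Gilbert, Li, Porat and Strauss [GLPS17], whose measurements are not explicit.

### 1.3 Our Results

We reprove the main result of [FJW24], with a better report time. Entries of $x$ are bounded by $\mathrm{poly}(n)$, and $\tilde O(\cdot)$ hides factors of $\mathrm{poly}(\log n)$.

**Theorem 1.1.** *Under sub-exponential LWE (Assumption 2.3), $k$-sparse recovery has an explicit WAR streaming algorithm that uses no random oracle and has*

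- *$\tilde O(k)$ bits of space, randomness included,*
- *$\tilde O(1)$ worst-case update time, and*
- *$\tilde O(k)$ report time.*

| | Space | Update time | Report time | Explicit? |
|---|---|---|---|---|
| [FJW24] with [GLPS17] | $\tilde O(k)$ | $\tilde O(1)$ | $\tilde O(k^{1+c})$ | no |
| [FJW24] with Reed–Solomon decoding | $\tilde O(k)$ | $\tilde O(1)$ amortized | $\tilde O(k^2)$ | yes |
| Theorem 1.1 | $\tilde O(k)$ | $\tilde O(1)$ | $\tilde O(k)$ | yes |

*Table 1: WAR sparse recovery from sub-exponential LWE. Here $c>0$ is any constant.*

The whole proof is in Sections 3 and 4. It cites two outside facts: a Gaussian tail bound and fast arithmetic with Vandermonde matrices. Section 5, which is not needed for Theorem 1.1, treats other forms of the hypotheses used in [FJW24]. We do not revisit their distributed, matrix or tensor results.

### 1.4 Technical Overview

**Previous Construction.** In [FJW24], column $i$ of the hash is obtained by homomorphically evaluating the point function of $i$. The analysis guesses a coordinate where the decoder is wrong, plants it in the ciphertexts through a sequence of hybrid experiments, and decrypts the hash. The authors consider Merkle trees [Mer87], but set them aside because they do not support signed updates.

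**A Linear Merkle Tree.** A Merkle tree does support signed updates if its compression function is linear over $\mathbb Z$. We use a random 0/1 matrix $B$ with $m$ rows and $m^2$ columns, where $m=\mathrm{poly}(\log n)$. To *fold* a vector, cut it into blocks of length $m^2$ and multiply each block by $B$, with no modular reduction. A fold divides the length by $m$ and multiplies the $\ell_1$ norm by at most $m$. All numbers in the tree therefore stay polynomial in $n$.

**Recovery by Unfolding.** We take $B$ to be the binary expansion of an LWE matrix, so short vectors in its kernel are hard to find. Unless the adversary finds one, a block is zero exactly when its image is zero. Each level of the tree then tells us where the non-zero entries of the level below can lie. Once the positions are known, the values follow from a few Vandermonde measurements by linear algebra. If a level shows too many non-zero blocks, then $x$ is not sparse. A single loop thus performs both recovery and detection.

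**Related Techniques.** The closest hash we know is the generalized hash tree of Papamanthou, Shi, Tamassia and Yi [PSTY13] (see also [QZCP14]). It is a lattice-based Merkle tree whose root is linear in the stream. It keeps labels short by reducing modulo $q$ and re-expanding in binary at every level, separately for each leaf's contribution. We expand the matrix once instead. Binary expansion of LWE matrices is itself standard [MP12, BLMR13], and blockwise iteration of Ajtai's hash appears in [BLNS20].

Recovering a hash tree from the top down, with erasure-code redundancy at each level, is the idea of the file synchronization protocol of Irmak, Mihaylov and Suel [IMS05]. Lemma 3.5 is the standard use of a short kernel vector against LWE [MR09]. The batching of Vandermonde updates in Section 4 follows [FJW24].

**Summary.** Substituting the hash of [PSTY13] into [FJW24] would already avoid FHE, although we have not seen this written down. That route still needs the per-leaf expansions and a separate decoder for vectors of unknown support. Our contribution is that one tree, computed over the integers, does the work of both the hash and the decoder. The resulting proof has no encryption scheme, hybrid experiments, expander graphs or root finding.

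## 2 Preliminaries

**Basic Notations.** Logarithms are to base 2 unless marked, and $[n]=\{1,\dots,n\}$. The number of non-zero entries of $x$ is $\|x\|_0$. Sparse vectors are stored and output as lists of their non-zero entries. Time is measured on a RAM. As in [FJW24], drawing a uniform element of $\mathbb Z_q$ counts as one random choice.

### 2.1 Lattice Preliminaries

**Definition 2.1 (LWE).** Let $g,h,q\ge2$ be integers and let $\sigma\ge1$. Draw $A\in\mathbb Z_q^{g\times h}$ and $s\in\mathbb Z_q^g$ uniformly. Draw $e\in\mathbb Z^h$ with probability proportional to $\exp(-\pi\|e\|_2^2/\sigma^2)$. The problem $\mathsf{LWE}_{g,h,q,\sigma}$ is to decide, given $(A,b)$, whether $b=A^\top s+e \bmod q$ or $b$ is uniform in $\mathbb Z_q^h$ and independent of $A$.

**Fact 2.2 ([Ban93, Lemma 1.5]).** *For $e$ as above, $\Pr[\|e\|_2>\sigma\sqrt h]\le2^{-h}$.*

**Assumption 2.3 (Sub-exponential LWE).** There are a constant $\delta>0$ and efficiently computable parameters $q(g),\sigma(g)$, with $\log q\le\mathrm{poly}(g)$ and $q/\sigma\ge2^{g^\delta}$, for which the following holds. For every polynomially bounded $h(g)$ and all large $g$, no adversary of size $2^{g^\delta}$ has advantage more than $2^{-g^\delta}$ on $\mathsf{LWE}_{g,h,q,\sigma}$.

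This is the regime of [FJW24, Section 4.2], including the sub-exponential modulus-to-noise ratio. They take $h=\Theta(g\log q)$, and Remark 5.2 shows that this many samples suffice here too.

### 2.2 Streaming Algorithms

The vector $x\in\mathbb Z^n$ starts at zero and receives $\mathrm{poly}(n)$ updates. An update $(i,\Delta)$ adds the integer $\Delta$ to $x_i$. It is promised that $\|x\|_\infty\le N$ at all times, where $1\le N\le\mathrm{poly}(n)$. A streaming algorithm consists of three operations, $\mathsf{Setup}$, $\mathsf{Update}$ and $\mathsf{Report}$.

**Definition 2.4 (White-Box Adversarial Robustness).** After $\mathsf{Setup}$, an adversary adaptively issues updates that respect the promise, and asks for reports. After every operation it sees the algorithm's state and all past random choices. It *wins* if some report is wrong for the current $x$. The algorithm is WAR if every $\mathrm{poly}(n)$-time adversary wins with probability $n^{-\omega(1)}$.

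## 3 Streaming $k$-Sparse Recovery

**Definition 3.1 ($k$-Sparse Recovery).** For a fixed $k\in[n]$, the correct report is $x$ if $\|x\|_0\le k$, and $\bot$ otherwise.

**Parameters.** Given LWE parameters $g$ and $q$, put
$$m=g\lceil\log q\rceil,\qquad \ell=\lfloor\log_m n\rfloor,\qquad \beta=2n^2N,\qquad K=km^2.$$
We assume $m\le n$, which will hold for large $n$. Let $p$ be the least prime above $n\beta$. Then $p\le\mathrm{poly}(n)$, and $p$ exceeds each of $2\beta$, $m^{\ell+1}$ and $K$.

**Folding.** Given $A\in\mathbb Z_q^{g\times m^2}$, replace each entry by the column of its $\lceil\log q\rceil$ binary digits. This gives a matrix $B\in\{0,1\}^{m\times m^2}$. Every row of $A$ is an integer combination of rows of $B$, so for every integer vector $z$,
$$Bz=0\quad\Longrightarrow\quad Az\equiv0\pmod q.\tag{1}$$

We cut vectors into consecutive *cells* of length $m$ and consecutive *blocks* of length $m^2$. For $x\in\mathbb Z^n$, let $x^{(0)}$ be $x$ padded with zeros to length $m^{\ell+1}$. For $0\le j<\ell$, define $x^{(j+1)}$ over the integers by
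$$\text{cell } a \text{ of } x^{(j+1)}\;=\;B\cdot\big(\text{block } a\text{ of }x^{(j)}\big).$$
Each $x^{(j)}$ is linear in $x$, and $x^{(\ell)}$ is a single cell. We use two properties.

- **(P1)** *$x^{(j)}$ has at most $\|x\|_0$ non-zero cells.* This is clear for $j=0$. Folding cannot increase the count, because each non-zero cell comes from its own non-zero block, which contains a non-zero cell.
- **(P2)** *If $\|x\|_\infty\le2N$, then $\|x^{(j)}\|_1\le\beta$.* Each column of $B$ has at most $m$ ones, so $\|x^{(j)}\|_1\le m^j\|x\|_1\le n\cdot2nN$.

**Measurements.** For an integer vector $y$ of length less than $p$, let
$$\Phi(y)=\Big(\sum_i y_i\,i^r\bmod p\Big)_{0\le r<K}.$$
Let $S$ be a set of at most $K$ indices. To *solve $v\in\mathbb Z_p^K$ on $S$* is to find the integer vector $y$, supported on $S$ and with entries in $(-p/2,p/2)$, such that $\Phi(y)$ and $v$ agree in their first $|S|$ entries. This is a square Vandermonde system with distinct nodes modulo $p$, so $y$ exists and is unique. In particular, by (P2), solving $\Phi(x^{(j)})$ on $S$ returns $x^{(j)}$ whenever $S$ contains the support of $x^{(j)}$.

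**Construction 3.2.**

- $\mathsf{Setup}(n)$: Draw $A\in\mathbb Z_q^{g\times m^2}$ uniformly and store $B$. Set $v_0=\dots=v_\ell=0\in\mathbb Z_p^K$.
- $\mathsf{Update}(i,\Delta)$: Let $u\in\mathbb Z^n$ have $\Delta$ in position $i$ and zeros elsewhere. Add $\Phi(u^{(j)})$ to $v_j$ for each $j$.
- $\mathsf{Report}()$: Set $S=[m]$. For $j=\ell,\ell-1,\dots,0$:
  1. Solve $v_j$ on $S$, and call the result $y$.
  2. If $j=0$, stop. Return $y$ (without the padding) if $\|y\|_0\le k$, and $\bot$ otherwise.
  3. If $y$ has more than $k$ non-zero cells, stop and return $\bot$.
  4. Let the new $S$ consist of the indices in block $a$, for all $a$ such that cell $a$ of $y$ is non-zero.

Step 3 guarantees that $|S|\le km^2=K$ throughout.

**Robustness.**

**Theorem 3.3 (WAR of Construction 3.2).** *Let $q>4\sigma m\beta$. If a $\mathrm{poly}(n)$-time adversary wins against Construction 3.2 with probability $\gamma$, then a $\mathrm{poly}(n)$-time algorithm has advantage at least $\gamma/3-2^{-m^2}$ on $\mathsf{LWE}_{g,m^2,q,\sigma}$.*

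Call $z\in\mathbb Z^{m^2}$ a *short solution* if $z\ne0$, $\|z\|_1\le\beta$ and $Az\equiv0\pmod q$. We show that a wrong report exposes a short solution, and that short solutions break LWE.

**Lemma 3.4.** *$\mathsf{Report}$ is correct unless, for some $j<\ell$, a non-zero block $z$ of $x^{(j)}$ satisfies $Bz=0$.*

*Proof.* Suppose there is no such block. By linearity, $v_j=\Phi(x^{(j)})$. We show by downward induction that, on entering round $j$, the set $S$ contains the support of $x^{(j)}$. Step 1 then gives $y=x^{(j)}$.

The claim holds for $j=\ell$, since $x^{(\ell)}$ has length $m$. Suppose it holds in round $j>0$. If block $a$ of $x^{(j-1)}$ is non-zero, then so is its image under $B$, which is cell $a$ of $y$. Step 4 therefore puts this block in $S$, and the claim holds in round $j-1$.

If the algorithm stops in step 3, then $\|x\|_0>k$ by (P1), so $\bot$ is correct. If it stops in step 2, it holds $x$ itself and answers correctly. ∎

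**Lemma 3.5.** *Let $q>4\sigma m\beta$. If a $\mathrm{poly}(n)$-time algorithm finds a short solution for uniform $A$ with probability $\gamma$, then a $\mathrm{poly}(n)$-time algorithm has advantage at least $\gamma/3-2^{-m^2}$ on $\mathsf{LWE}_{g,m^2,q,\sigma}$.*

*Proof.* Given $(A,b)$, run the algorithm on $A$. Accept if it returns a short solution $z$ and $\langle b,z\rangle$ is congruent modulo $q$ to an integer in $(-q/4,q/4)$.

Suppose $b=A^\top s+e$. Then $\langle b,z\rangle\equiv\langle e,z\rangle$. By Fact 2.2, $\|e\|_\infty\le\sigma m$ except with probability $2^{-m^2}$, and this bound gives $|\langle e,z\rangle|\le\sigma m\beta<q/4$. So we accept with probability at least $\gamma-2^{-m^2}$.

Suppose $b$ is uniform, and hence independent of $z$. Since $0<\|z\|_1<q$, we have $z\not\equiv0\pmod q$. Thus $\langle b,z\rangle$ is uniform on a subgroup of $\mathbb Z_q$ of some order $r\ge2$. An open half-circle contains at most $\lceil r/2\rceil\le2r/3$ of $r$ equally spaced points. So we accept with probability at most $2\gamma/3$. ∎

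*Proof (of Theorem 3.3).* Given a uniform $A$, play the game against the adversary with this matrix. The simulation is exact, since $A$ is the algorithm's only random choice. Keep $x$ in full. At each report, compute all the $x^{(j)}$ and look for a non-zero block $z$ with $Bz=0$. This takes $\mathrm{poly}(n)$ time.

By Lemma 3.4, the search succeeds whenever the adversary wins. By (1) and (P2), the block found is a short solution. Now apply Lemma 3.5. ∎

## 4 Efficiency

### 4.1 Vandermonde Measurements

We use the transposed forms of fast polynomial evaluation and interpolation.

**Theorem 4.1 ([KL88, BLS03]).** *Let $a_1,\dots,a_d\in\mathbb Z_p$ be distinct, and let $V=(a_t^r)_{0\le r<d,\;1\le t\le d}$. Given the $a_t$ and $w\in\mathbb Z_p^d$, both $Vw$ and $V^{-1}w$ can be computed deterministically with $d\cdot\mathrm{poly}(\log d)$ field operations.*

**Proposition 4.2.** *Construction 3.2 can be implemented with $\tilde O(km^2+m^3)$ bits of space, $\tilde O(m^2)$ worst-case update time and $\tilde O(km^2)$ report time.*

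*Proof.* There are $\ell+1=O(\log n)$ levels, and all numbers have $O(\log n)$ bits.

*Updates.* Let $u$ be the sum of at most $k$ consecutive updates. It is a difference of two values of $x$, so (P2) applies to it. By (P1), each $u^{(j)}$ has at most $k$ non-zero cells. To obtain $u^{(j+1)}$, multiply each of these cells by the appropriate $m\times m$ submatrix of $B$, and add the results within each block. This takes time $\tilde O(km^2)$. Next, pad the support of $u^{(j)}$ to $K$ distinct points of $\mathbb Z_p$, giving the new points weight zero. Theorem 4.1 then computes $\Phi(u^{(j)})$ in time $\tilde O(K)$.

A batch of $k$ updates thus costs $\tilde O(km^2)$. Buffer the updates in batches of $k$, and spread the work for each full batch evenly over the next $k$ updates. Each update then costs $\tilde O(m^2)$.

*Reports.* First finish the batch in progress and process the partly filled buffer. Then solve at most $\ell+1$ systems of size at most $K$ by Theorem 4.1. The total time is $\tilde O(K)$.

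*Space.* The matrix $B$ takes $m^3$ bits. The vectors $v_j$, the two buffers and the work space take $\tilde O(K)$ bits.

Buffering changes no report, and the adversary could compute the buffered state itself. So Theorem 3.3 still applies. ∎

### 4.2 Complexity of Construction 3.2

*Proof (of Theorem 1.1).* Take $g=\lceil(\log n)^{2/\delta}\rceil$, with $q$ and $\sigma$ from Assumption 2.3. Then $2^{g^\delta}\ge n^{\log n}$ and $\log^2n\le m\le\mathrm{poly}(\log n)$. For large $n$ we have $m\le n$ and $q/\sigma\ge n^{\log n}>4m\beta$. By Theorem 3.3 and the assumption, every polynomial-time adversary wins with probability at most
$$3\big(n^{-\log n}+2^{-m^2}\big)=n^{-\omega(1)}.$$
Proposition 4.2 gives the stated space and time bounds. ∎

**Efficiency Based on Polynomial LWE.** Theorem 3.3 needs only $q/\sigma>4m\beta$, so a modulus $q=\mathrm{poly}(n)$ is enough. If LWE is only polynomially hard, take $g=\lceil n^w\rceil$ for a small constant $w>0$. The bounds of Theorem 1.1 then hold up to a factor $n^{O(w)}$.

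## 5 Extensions

The framework of [FJW24] accepts any relaxed recovery algorithm. The root of our tree can replace their hash there.

**Proposition 5.1.** *Run any deterministic polynomial-time algorithm for relaxed $k$-sparse recovery, and also maintain $x^{(\ell)}$. Return its candidate $x'\in\mathbb Z^n$ if $\|x'\|_0\le k$, $\|x'\|_\infty\le N$ and $x'^{(\ell)}=x^{(\ell)}$. Otherwise return $\bot$. Theorem 3.3 holds for this algorithm. The added costs are $\tilde O(m^3)$ space, $\tilde O(m^2)$ update time and $\tilde O(km^2)$ report time.*

*Proof.* A $k$-sparse $x$ is always returned. A wrong report therefore gives $y=x-x'\ne0$ with $\|y\|_\infty\le2N$ and $y^{(\ell)}=0$. Any non-zero block of the last non-zero $y^{(j)}$ lies in the kernel of $B$. It is a short solution by (1) and (P2), so Lemma 3.5 applies. The costs are those of storing $B$ and folding sparse vectors, as in Proposition 4.2. ∎

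With either relaxed algorithm used in [FJW24], this also recovers their additive space bound $\tilde O(k+n^c)$ under polynomial LWE.

**Remark 5.2 (Fewer samples).** By a standard re-randomization [Reg05], $h_0=(g+1)\lceil\log q\rceil+2g$ samples suffice. Given an instance $(A_0,b_0)$, draw $R\in\{0,1\}^{h_0\times m^2}$ uniformly and form $(A_0R,R^\top b_0)$. If $b_0$ is uniform, the leftover hash lemma [HILL99] puts this pair within statistical distance $m^2(q^{g+1}/2^{h_0})^{1/2}\le m^22^{-g}$ of uniform. The same bound holds for $A_0R$ alone in both cases. In the LWE case, the new error $R^\top e$ has entries at most $\|e\|_1\le\sigma h_0$ in absolute value, except with probability $2^{-h_0}$. The proof of Lemma 3.5 then goes through for $q>4\sigma h_0\beta$, with a further loss of $O(m^22^{-g})$ in the advantage.

Finally, [FJW24] state the robustness of their construction for an abstract pseudorandom FHE scheme. Such a scheme also supports ours, and its evaluation algorithm is not needed. As in their proof, pseudorandomness holds given the public key, and sampled pseudo-ciphertexts count as the algorithm's random choices.

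**Proposition 5.3.** *Suppose a public-key scheme encrypts bits as vectors in $\mathbb Z_q^g$, and:*

1. *given the public key, no $\mathrm{poly}(n)$-size adversary distinguishes an encryption of either bit from a sample of a fixed, efficiently samplable distribution $\mathcal D$ with advantage above $\epsilon$;*
2. *if each $c_i$ encrypts $\mu_i$ and $\|z\|_1\le\beta$, then $\sum_iz_ic_i\bmod q$ and the secret key determine $\sum_iz_i\mu_i$.*

*If the columns of $A$ are drawn from $\mathcal D$, then every $\mathrm{poly}(n)$-time adversary wins against Construction 3.2 with probability at most $m^4\epsilon$.*

*Proof.* Suppose the adversary wins with probability $\gamma$. For some fixed $i\in[m^2]$, the search in the proof of Theorem 3.3 finds a short solution with $z_i\ne0$ with probability at least $\gamma/m^2$. Replace the columns of $A$ one at a time, column $i$ by an encryption of 1 and the others by encryptions of 0. The probability falls by at most $m^2\epsilon$. It is now zero, because $Az\equiv A\cdot0$ would determine both $z_i$ and $0$. Hence $\gamma\le m^4\epsilon$. ∎
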